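# Proximal gradient descent–ascent converges at the optimal timescale ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Zhou, Xu and Liang proved that the iterates of proximal gradient descent–ascent (GDA) converge on nonconvex–strongly-concave problems with Kurdyka–Łojasiewicz (KŁ) geometry, when the ascent step is of order κ³ times the descent step. Later global analyses need a ratio of order κ². We determine the correct order. For a ρ-weakly convex regularizer, the critical ratio is Θ(min{κ+ρ/μ, κ²}). For a convex regularizer, or none, it lies between κ−1 and 3κ/2. For an arbitrary lower semicontinuous regularizer it is 2κ²+O(κ). The proof uses a new Lyapunov function. The same function shows that plain single-sample stochastic GDA attains the optimal O(κε⁻⁴) complexity for Moreau-envelope stationarity.

## 1. Setting and previous results

Consider

$$\min_{x\in\mathbb R^m}\max_{y\in\mathbb R^n}\ F(x,y):=f(x,y)+g(x)-h(y).$$

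Write z=(x,y) and let |·| be the Euclidean norm. We assume throughout:

- ∇f is L-Lipschitz and each f(x,·) is μ-strongly concave. We put κ=L/μ.
- h is proper, lower semicontinuous (lsc) and convex. It may include the indicator of a constraint set.
- g is proper and lsc.
- With Φ(x)=max_y {f(x,y)−h(y)} and Ψ=Φ+g, we have Ψ_* := inf Ψ > −∞.

Let y\*(x) be the maximizer defining Φ(x), and let ∂ denote the limiting subdifferential. We call g *ρ-weakly convex* (ρ≥0) if g+ρ|·|²/2 is convex. In that case we put ℓ=L+ρ.

Proximal GDA with steps α,β>0 is

$$x_{t+1}\in\operatorname{prox}_{\alpha g}\big(x_t-\alpha\nabla_xf(z_t)\big),\qquad y_{t+1}=\operatorname{prox}_{\beta h}\big(y_t+\beta\nabla_yf(z_t)\big).\tag{1}$$

We always take **β≤1/L**. The *timescale ratio* is **r=β/α**.

The function Ψ is *KŁ at* $\bar x$ if there are ε₀,η>0 and a continuous concave φ:[0,η)→[0,∞), with φ(0)=0 and a continuous positive derivative on (0,η), such that

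$$\varphi'\big(\Psi(x)-\Psi(\bar x)\big)\operatorname{dist}(0,\partial\Psi(x))\ge1$$

whenever $|x-\bar x|<\varepsilon_0$ and $0<\Psi(x)-\Psi(\bar x)<\eta$. Proper lsc semialgebraic functions have this property [1].

**Convergence of the iterates.** Chen et al. [4] prove that (1) converges when α≤κ⁻³(L+3)⁻². They assume that Ψ has compact sublevel sets, that |y−y\*(x)|² is subdifferentiable in x, and that

$$H(x,y)=\Psi(x)+\Big(1-\frac1{4\kappa^2}\Big)|y-y^*(x)|^2$$

is KŁ. Their proof uses the contraction factor of the step β=1/L, for which their condition gives r≥12κ³. Cohen and Teboulle [5] prove convergence of the parallel and alternating schemes for semialgebraic Ψ.

**The ratio.** To my knowledge, all global guarantees for GDA on this class require r=Ω(κ²), even when g=h=0 and only stationarity is sought [2,5,10,13,16].

- Li et al. [9] show that a ratio of order κ is necessary. They prove it sufficient for quadratics and locally near a nondegenerate equilibrium.
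- For the unregularized continuous-time flow, an energy combining the payoff and the kinetic energy decreases when r>κ [3,12].
- If strong concavity is weakened to a Polyak–Łojasiewicz inequality, Ha [8] shows that order κ² is necessary.

**Complexity.** To reach |∇Φ|≤ε, the known bounds for GDA are O(κ²ε⁻²) with exact gradients and O(κ³ε⁻⁴) with minibatches [10]. With single samples the bound is O(κ⁴ε⁻⁴) [8,13]. The deterministic bound is tight when r is of order κ², whereas the known lower bound for arbitrary steps is Ω(κε⁻²) [11].

For Moreau-envelope stationarity, the multi-loop method SAPD+ attains O(κε⁻⁴) [14]. Zhou [15] proves this optimal among zero-respecting algorithms.

## 2. New results

**Theorem 1 (convergence).** Suppose that one of the following holds:

- **(A)** g is ρ-weakly convex, κ≥2, and $r>(1+\beta L/2)\kappa+\rho/\mu$;
- **(B)** $r\ge2(\kappa+1)^2$.

Then every sequence generated by (1) has the following properties.

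1. Every cluster point of (x_t) is a critical point of Ψ. If Ψ has bounded sublevel sets, then (z_t) is bounded.
2. If Ψ is KŁ at some cluster point $\bar x$, then $\sum_t|z_{t+1}-z_t|<\infty$ and $z_t\to\bar z:=(\bar x,y^*(\bar x))$.
3. Suppose moreover that $\varphi(s)=c_0s^\vartheta$. If ϑ∈[1/2,1], the convergence is linear. If ϑ∈(0,1/2), then $|z_t-\bar z|=O(t^{-\vartheta/(1-2\vartheta)})$.

The condition κ≥2 can always be arranged by decreasing μ. For convex g and β=1/L, condition (A) reads **α<2/(3κL)**.

Case (B) contains the convergence theorem of [4] for β=1/L, without its subdifferentiability assumption. Indeed, the quadratic term in H has Fréchet derivative zero along the graph of the Lipschitz map y\*. Hence ∂Ψ(x)×{0}⊂∂H(x,y\*(x)), and the KŁ inequality for H implies the one for Ψ.

Under a hypothesis on Ψ alone, linear convergence cannot be improved even for ϑ=1. For example, f=−μy²/2, g=|x|, h=0 gives y_t=(1−βμ)^t y₀.

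**Theorem 2 (sharpness).** Fix L, μ with κ≥2, and β∈(0,1/L]. In each case below there is a semialgebraic instance, with dom g and dom h compact, on which (1) has an orbit for which (x_t) does not converge.

- **(a)** g is required to be ρ-weakly convex, and $r<r_1:=(1-1/\kappa)(\kappa+\bar\rho/\mu)+\beta\bar\rho$, where $\bar\rho=\min\{\rho,\kappa L\}$.
- **(b)** g is only required to be lsc, and $r<r_2:=2(\kappa^2-1)+\beta L\kappa$.

For ρ=0, part (a) is essentially the example of [9].

Let r\* be the least threshold above which the conclusions of Theorem 1 hold for every instance in a given class. The two theorems give:

| Regularizer g | Lower bound on r\* | Upper bound on r\* |
|---|---|---|
| convex | κ−1 | (1+βL/2)κ ≤ 3κ/2 |
| ρ-weakly convex, ρ≤κL | (1−1/κ)(κ+ρ/μ) | (1+βL/2)κ+ρ/μ |
| ρ-weakly convex, ρ≥κL | κ²−1 | 2(κ+1)² |
| lsc | 2κ²−2 | 2(κ+1)² |

The smaller ratio also improves the complexity. For a>ℓ, define the Moreau envelope

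$$M_a(x)=\min_{x'}\Big\{\Psi(x')+\frac a2|x-x'|^2\Big\},\qquad M:=M_{2\ell}.$$

If |∇M(x)|≤ε, then x lies within ε/(2ℓ) of a point at which Ψ has a subgradient of norm at most ε.

**Theorem 3 (complexity).** Let g be ρ-weakly convex, κ≥2 and r≥5ℓ/μ. In (1), replace ∇f(z_t) by ∇f(z_t)+ξ_t, where, conditionally on the past, ξ_t has mean zero and second moment at most σ². Let x₀∈dom g and put

$$\Delta=\Psi(x_0)-\Psi_*+\frac\mu2|y_0-y^*(x_0)|^2.$$

**(a)** For every T≥1,

$$\frac1T\sum_{t=0}^{T-1}\mathbb E|\nabla M(x_t)|^2\le\frac{9\Delta}{\alpha T}+18\ell\beta\sigma^2.$$

**(b)** Suppose that σ=0 and that, for some ν∈(0,ℓ], dist(0,∂Ψ(x))²≥2ν(Ψ(x)−Ψ_*) for all x∈dom g. Then z_t converges to some $\bar z$, and $|z_t-\bar z|^2=O\big((1-\alpha\nu/10)^t\big)$.

For convex g, take r=5κ and β=min{1/L, ε²/(36Lσ²)}. The right side in (a) is at most ε² as soon as

$$T\ge\frac{90\,\kappa L\Delta}{\varepsilon^2}\max\Big\{1,\frac{36\sigma^2}{\varepsilon^2}\Big\}.\tag{2}$$

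Section 7 explains the sense in which both terms of (2) are optimal. The criterion here is that of [14,15]. It is weaker than |∇Φ(x_t)|≤ε, for which I claim no improved bound.

## 3. The Lyapunov function

We use the following standard facts; see [2,4,6,10].

- The map y\* is κ-Lipschitz.
- The gradient ∇Φ(x)=∇ₓf(x,y\*(x)) is L(1+κ)-Lipschitz, and ∂Ψ=∇Φ+∂g.
- If g is ρ-weakly convex, then Ψ is ℓ-weakly convex. If also αρ<1, then prox_{αg} is single-valued and (1−αρ)⁻¹-Lipschitz.

In this section g is ρ-weakly convex and κ≥2. Put q=1−βμ, so that q≥1/2.

### 3.1 Definition and bounds

For a>ℓ and 0<b<μ, define

$$K_z(x',y')=F(x',y')+\frac a2|x-x'|^2+\frac b2|y-y'|^2,$$

$$\boxed{\,V(z)=\min_{x'\in\operatorname{dom}g}\ \max_{y'\in\operatorname{dom}h}K_z(x',y').\,}$$

Using an envelope as a Lyapunov function follows Davis and Drusvyatskiy [6]. Unlike the usual saddle envelope [7], V has a plus sign on *both* quadratic terms. Its increments are therefore controlled by a positive definite distance to a moving saddle point. In that distance the x–y coupling cancels to first order, so we never need to track y\*(x_t).

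Let $\mathcal G(z)=(\nabla_xf(z)+\partial g(x))\times(-\nabla_yf(z)+\partial h(y))$. Since f+L|x|²/2+μ|y|²/2 is convex–concave,

$$\langle w-w',z-z'\rangle\ge-\ell|x-x'|^2+\mu|y-y'|^2\qquad(w\in\mathcal G(z),\ w'\in\mathcal G(z')).\tag{3}$$

The function K_z is (a−ℓ)-strongly convex in x′ and (μ−b)-strongly concave in y′. It therefore has a unique saddle point $\hat z$, which depends continuously on z and is characterized by

$$\big(a(x-\hat x),\,-b(y-\hat y)\big)\in\mathcal G(\hat z).\tag{4}$$

Put b′=bμ/(μ−b). For every x′,

$$\Psi_*\le M_a(x)\le V(x,y)\le\Psi(x')+\frac a2|x-x'|^2+\frac{b'}2|y-y^*(x')|^2.\tag{5}$$

For the lower bound on V, drop the b-term. For the upper bound, use F(x′,y′)≤Ψ(x′)−μ|y′−y\*(x′)|²/2 and maximize the resulting quadratic in y′.

### 3.2 A partial cocoercivity inequality

**Lemma 4.** For any $z,\hat z$, let $d=z-\hat z$, $e=\nabla f(z)-\nabla f(\hat z)$ and $s=d_y+\beta e_y$. Then

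$$-2\beta\langle e_x,d_x\rangle\le2\beta L|d_x|^2+q|d_y|^2-\frac{|s|^2}q.$$

*Proof.* The function P=βf+βL|x|²/2+|y|²/2 is convex because βL≤1. Strong concavity gives

$$P(x,y+v)\le P(z)+\langle\nabla_yP(z),v\rangle+\frac q2|v|^2.$$

Note that $s=\nabla_yP(z)-\nabla_yP(\hat z)$. The function $P-\langle\nabla P(\hat z),\cdot\rangle$ is minimized at $\hat z$. Comparing its values at $\hat z$ and at (x,y−s/q) gives

$$P(z)-P(\hat z)-\langle\nabla P(\hat z),d\rangle\ge\frac{|s|^2}{2q}.$$

Adding the same inequality with z and $\hat z$ exchanged yields

$$\beta\langle e_x,d_x\rangle+\beta L|d_x|^2+\langle s,d_y\rangle\ge\frac{|s|^2}q.$$

Multiply by 2 and use 2⟨s,d_y⟩≤|s|²/q+q|d_y|². ∎

### 3.3 Choice of b

Suppose that a>ℓ satisfies

$$\mu':=\frac{a+\beta L^2/2}{r}<\mu.\tag{6}$$

Such an a exists exactly when r satisfies the inequality in (A). Put

$$\theta=1-a\alpha,\qquad\tau=1-\alpha\rho,\qquad\gamma=\alpha\beta L^2,\qquad q'=1-\beta\mu'=\theta-\frac\gamma2.$$

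Since q′>q≥1/2, we have 2θ−1>γ. Also

$$1\ge\tau=\theta+\alpha L+\alpha(a-\ell)\ge\theta+\gamma>\tfrac12.$$

Define

$$k=\frac{a\theta}{r\tau^2},\qquad b=k\Big(q'+\frac\gamma\theta\Big).$$

We claim that

$$0<b\le\frac ar<\mu,\qquad\frac b{(1-b\beta)^2}\le\frac kq.\tag{7}$$

Direct expansion gives

$$(\theta+\gamma)^2\Big(1-\frac\gamma{2\theta}\Big)-(\theta q'+\gamma)=\gamma\Big(2\theta-1-\frac{\gamma^2}{2\theta}\Big).$$

This is positive, because 2θ−1>γ>γ²/(2θ). Since b=(a/r)(θq′+γ)/τ² and τ≥θ+γ, we get

$$b\le\frac ar\Big(1-\frac\gamma{2\theta}\Big).$$

With (6), this proves the first part of (7). Using aβ/r=1−θ, it also gives 1−bβ≥q′+γ/(2θ). Hence (1−bβ)²≥q′(q′+γ/θ), and so b/(1−bβ)²≤k/q′≤k/q.

### 3.4 The descent inequality

Fix z and let z⁺ be the result of one step of (1). **Let $\hat z$ be the saddle point of $K_{(x,y^+)}$**, which is centered at the old x and the new y. Define d, e, s as in Lemma 4, and put

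$$d^+=z^+-\hat z,\qquad N(w)=a|w_x|^2+b|w_y|^2,\qquad S=(a-\ell)|d_x|^2+\frac{\mu-\mu'}2|d_y|^2.$$

**Lemma 5.** Under (6),

$$2\big(V(z^+)-V(z)\big)\le N(d^+)-N(d)\le-a\alpha S.$$

*Proof.* **Step 1: comparison of envelopes.** We show that, for every point $\tilde z$,

$$2\big(V(\tilde z)-V(z)\big)\le N(\tilde z-\hat z)-N(d)+\frac{b^2}{\mu-b}|\tilde y-y^+|^2.\tag{8}$$

The functions $K_z(\cdot,\hat y)$ and $K_{(x,y^+)}(\cdot,\hat y)$ differ by a constant, so $\hat x$ minimizes both. Therefore

$$V(z)\ge\min_{x'}K_z(x',\hat y)=F(\hat z)+\tfrac12N(d).$$

Next, $\hat y$ maximizes the (μ−b)-strongly concave function $K_{(x,y^+)}(\hat x,\cdot)$. This function differs from $K_{\tilde z}(\hat x,\cdot)$ by an affine function, and so

$$K_{\tilde z}(\hat x,y')-K_{\tilde z}(\hat z)\le-\frac{\mu-b}2|y'-\hat y|^2-b\langle\tilde y-y^+,y'-\hat y\rangle\le\frac{b^2|\tilde y-y^+|^2}{2(\mu-b)}.$$

Since $V(\tilde z)\le\max_{y'}K_{\tilde z}(\hat x,y')$ and $K_{\tilde z}(\hat z)=F(\hat z)+\frac12N(\tilde z-\hat z)$, we obtain (8). Taking $\tilde z=z^+$ proves the first inequality of the lemma.

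**Step 2: the proximal maps.** Condition (4) at the center (x,y⁺) says that

$$\begin{aligned}\hat x&=\operatorname{prox}_{\alpha g}\big(\hat x-\alpha\nabla_xf(\hat z)+a\alpha d_x\big),\\ \hat y&=\operatorname{prox}_{\beta h}\big(\hat y+\beta\nabla_yf(\hat z)-b\beta d_y^+\big).\end{aligned}\tag{9}$$

Put p=θd_x−αe_x. Comparing (9) with (1) gives

$$|d_x^+|\le\frac{|p|}\tau,\qquad|d_y^+|\le|s+b\beta d_y^+|\le\frac{|s|}{1-b\beta}.\tag{10}$$

The last inequality follows from the one before it and the triangle inequality. Thus

$$N(d^+)\le Q:=\frac a{\tau^2}|p|^2+\frac b{(1-b\beta)^2}|s|^2.$$

**Step 3: contraction.** Expand |p|². Apply Lemma 4 to the cross term, and use |e_x|²≤L²(|d_x|²+|d_y|²) and α²L²=γ/r. This gives

$$|p|^2\le(\theta+\alpha L)^2|d_x|^2+\frac\theta r\Big[\Big(q+\frac\gamma\theta\Big)|d_y|^2-\frac{|s|^2}q\Big].$$

Substitute this into Q. By (7), the resulting coefficient of |s|² is nonpositive. Hence

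$$Q\le a\Big(\frac{\theta+\alpha L}\tau\Big)^2|d_x|^2+\big(b-k(q'-q)\big)|d_y|^2.$$

Finally,

$$0<\frac{\theta+\alpha L}\tau\le1-\alpha(a-\ell),\qquad k(q'-q)=\frac{a\alpha\theta}{\tau^2}(\mu-\mu')\ge\frac{a\alpha}2(\mu-\mu').$$

Therefore

$$Q\le N(d)-a\alpha S,\tag{11}$$

which completes the proof. ∎

Since N(d⁺)≤N(d), the step length |z⁺−z|≤|d|+|d⁺| is at most a constant times |d|. So there is c>0, independent of z, such that

$$V(z^+)\le V(z)-c|z^+-z|^2.\tag{12}$$

## 4. Proof of Theorem 1

### 4.1 Descent in case (B)

The proximal step exists, because g≥Ψ_*−Φ and 1/α≥rL>L(1+κ). We use the analogue of V with a=∞ and b=μ/2:

$$W(x,y)=\max_{y'}\Big\{F(x,y')+\frac\mu4|y-y'|^2\Big\}\qquad(x\in\operatorname{dom}g).$$

As in (5),

$$\Psi(x)\le W(x,y)\le\Psi(x)+\frac\mu2|y-y^*(x)|^2.\tag{13}$$

Let $\hat y$ be the maximizer defining W(z⁺). Put U=|x⁺−x|, $D=|y-\hat y|$ and λ=βμ/2≤1/2.

The definition of x⁺ gives g(x⁺)−g(x)≤−⟨∇ₓf(z),x⁺−x⟩−U²/(2α). By smoothness of f,

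$$2\big(F(x^+,\hat y)-F(x,\hat y)\big)\le-(1/\alpha-L)U^2+2LUD.\tag{14}$$

The optimality condition for $\hat y$ is

$$\hat y=\operatorname{prox}_{\beta h}\big(\hat y+\beta\nabla_yf(x^+,\hat y)-\lambda(y^+-\hat y)\big).$$

The map y↦y+β∇_yf(x,y) is (1−2λ)-Lipschitz. Hence

$$(1-\lambda)|y^+-\hat y|\le(1-2\lambda)D+\beta LU.$$

Using 1−2λ≤(1−λ)² and λ≤1/2, we get

$$|y^+-\hat y|^2-D^2\le-\beta\mu D^2+2\beta LUD+4\beta^2L^2U^2.\tag{15}$$

Now bound W(z) from below by choosing $y'=\hat y$. Combining (14), (15) and βμ≤βL≤1 gives

$$2\beta\big(W(z^+)-W(z)\big)\le-(r-3)U^2+(2\kappa+1)\,U\,(\beta\mu D)-\tfrac12(\beta\mu D)^2.$$

This quadratic form in (U,D) is negative definite, because

$$r-3-\tfrac12(2\kappa+1)^2\ge2\kappa-\tfrac32>0.$$

Also |z⁺−z| is at most a constant times U+D. So (12) holds with W in place of V.

### 4.2 Cluster points

For t≥1, put E_t=V(z_t) in case (A) and E_t=W(z_t) in case (B). Put δ_t=|z_t−z_{t−1}|. We have shown that

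$$E_t-E_{t+1}\ge c\,\delta_{t+1}^2,\qquad E_t\ge\Psi_*.\tag{16}$$

In particular δ_t→0.

The y-update shows that the μ-strongly convex function h−f(x_t,·) has a subgradient at y_t of norm at most (L+1/β)δ_t. The x-update shows that

$$\nabla\Phi(x_t)-\nabla_xf(z_{t-1})-(x_t-x_{t-1})/\alpha\in\partial\Psi(x_t).$$

Together with (5) or (13), these facts give a constant C such that

$$|y_t-y^*(x_t)|\le C\delta_t,\qquad\operatorname{dist}(0,\partial\Psi(x_t))\le C\delta_t,\qquad E_t\le\Psi(x_t)+C\delta_t^2.\tag{17}$$

Suppose Ψ has bounded sublevel sets. In case (B), Ψ(x_t)≤E₁. In case (A), M_a(x_t)≤E₁, so x_t is within $\sqrt{2(E_1-\Psi_*)/a}$ of {Ψ≤E₁}. In both cases (x_t) is bounded, and by (17) so is (y_t).

Now let $x_{t_j}\to\bar x$. By (17) and δ_t→0, both $z_{t_j}$ and $z_{t_j-1}$ tend to $\bar z=(\bar x,y^*(\bar x))$. For every x′, the x-update gives

$$g(x_t)+\langle\nabla_xf(z_{t-1}),x_t-x'\rangle\le g(x')+\frac{|x'-x_{t-1}|^2}{2\alpha}.$$

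Taking any x′∈dom g and using lower semicontinuity shows that $g(\bar x)<\infty$. Taking $x'=\bar x$ then shows that $g(x_{t_j})\to g(\bar x)$. Thus

$$x_{t_j}\to\bar x\quad\Longrightarrow\quad\Psi(x_{t_j})\to\Psi(\bar x).\tag{18}$$

By (17), (18) and closedness of the limiting subdifferential, $0\in\partial\Psi(\bar x)$. This proves part 1.

We also have $E_t\downarrow\Psi(\bar x)$. The inequality $\lim E_t\le\Psi(\bar x)$ follows from (17) and (18). In case (B), the reverse inequality follows from (13). In case (A), it follows from

$$E_{t_j}\ge M_a(x_{t_j})\to M_a(\bar x)=\Psi(\bar x).$$

The last equality holds because $\bar x$ is critical, Ψ is ℓ-weakly convex, and a>ℓ.

### 4.3 Finite length and rates

We adapt the argument of [1] so that it needs the KŁ inequality only for Ψ.

Let $R_t=E_t-\Psi(\bar x)\ge0$. If some R_t vanishes, then (16) shows that the sequence is eventually constant. So assume that all R_t are positive.

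By (18), after shrinking ε₀, every large t with $|x_t-\bar x|<\varepsilon_0$ satisfies $\Psi(x_t)<\Psi(\bar x)+\eta$ and R_t<η. For such t, the last inequality in (17) leaves two possibilities:

- Cδ_t²≥R_t/2.
- $\Psi(x_t)-\Psi(\bar x)\ge R_t/2$. Then the KŁ inequality, concavity of φ and (17) give Cφ′(R_t/2)δ_t≥1.

Define the concave function $\psi(u)=2C\varphi(u/2)+2\sqrt{2Cu}$. In both cases,

$$\psi'(R_t)\,\delta_t\ge1.\tag{19}$$

Concavity, (16) and (19) give ψ(R_t)−ψ(R_{t+1})≥cδ_{t+1}²/δ_t. Therefore

$$2\delta_{t+1}\le\delta_t+\frac{\psi(R_t)-\psi(R_{t+1})}c.$$

If $x_i,\dots,x_j$ all lie in the ε₀-ball around $\bar x$ and i is large, summation gives

$$\sum_{t=i}^{j}\delta_{t+1}\le\delta_i+\frac{\psi(R_i)}c.\tag{20}$$

Choose a large i with $|x_i-\bar x|+\delta_i+\psi(R_i)/c<\varepsilon_0$. By (20) and induction, all later iterates stay in the ball. So the sequence has finite length and converges to $\bar z$. This proves part 2.

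For part 3, put $\bar\vartheta=\min\{\vartheta,1/2\}$. Then (16) and (19) give, for large t,

$$R_t^{2-2\bar\vartheta}\le C'(R_{t-1}-R_t).$$

If $\bar\vartheta=1/2$, then R_t decays geometrically.

If ϑ<1/2, then $R_t^{2\vartheta-1}-R_{t-1}^{2\vartheta-1}$ is bounded below by a positive constant. When R_{t−1}≤2R_t this follows from the mean value theorem and the last display. Otherwise the difference is at least $(1-2^{2\vartheta-1})R_1^{2\vartheta-1}$. Hence $R_t=O(t^{-1/(1-2\vartheta)})$.

Finally, (16) and (20) give $|z_t-\bar z|=O(R_{t-1}^{\bar\vartheta})$, which yields both rates. ∎

## 5. Proof of Theorem 2

We begin with two reductions.

First, suppose (x_t,y_t) is an orbit with steps (α₀,β), and let α≥α₀. Put $\chi=\sqrt{\alpha_0/\alpha}\le1$. Then (x_t/χ,y_t) is an orbit with steps (α,β) for the data f(χx,y), g(χx), h(y). These data satisfy the assumptions with the same L, μ and ρ. So it suffices to give examples with ratios arbitrarily close to r₁ and r₂.

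Second, adding indicators of large balls to g and h does not change a bounded orbit. So we may take h=0 and ignore compactness.

**(a)** Choose λ∈(0,L] and $\rho'\in[0,\bar\rho]$ with ρ′<κλ. On ℝ×ℝ, let

$$f=\frac u2x^2+vxy-\frac\mu2y^2,\qquad g=-\frac{\rho'}2x^2,$$

where u=λ+μ−L and v²=(λ+μ)(L−μ). The Hessian of f has trace λ−L and determinant −λL, so its eigenvalues are λ and −L. Moreover Ψ(x)=(κλ−ρ′)x²/2, which is strongly convex.

Provided τ=1−αρ′>0, iteration (1) is the linear map

$$J=\begin{pmatrix}(1-\alpha u)/\tau&-\alpha v/\tau\\ \beta v&1-\beta\mu\end{pmatrix}.$$

We compute

$$\tau\det J=1-\alpha u-\beta\mu+\alpha\beta\lambda L,\qquad\tau\det(I-J)=\alpha\beta\mu(\kappa\lambda-\rho').$$

Choose α so that

$$\mu r=L-\mu+\rho'-(1-\beta L)\lambda.$$

This makes det J=1.

Now let both ρ′ and κλ tend to $\bar\rho$ within the stated constraints. Then r→r₁, $\tau\to1-\beta\bar\rho/r_1>0$, and 2−tr J=det(I−J) tends to 0 from above. So eventually J has eigenvalues $e^{\pm i\omega}$ with 0<ω<π. Every orbit with x₀≠0 is then bounded, and x_t is a nonzero sinusoid, which does not converge.

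**(b)** Identify ℝ² with ℂ. Let

$$f=\frac\mu2|x|^2+v\langle x,y\rangle-\frac\mu2|y|^2,\qquad v^2=L^2-\mu^2.$$

Its Hessian has eigenvalues ±L. Let g be the indicator of the j-th roots of unity, and put ω=2π/j. The sequences

$$x_t=e^{i\omega t},\qquad y_t=\frac{\beta v}{e^{i\omega}-1+\beta\mu}\,e^{i\omega t}$$

satisfy the y-update. Moreover $x_t-\alpha\nabla_xf(z_t)=\Gamma(\omega)x_t$, where

$$\Gamma(\omega)=1-\alpha\mu-\frac{\alpha\beta v^2}{e^{i\omega}-1+\beta\mu}.$$

We have Γ(0)=1−βLκ/r and Γ′(0)=i(κ²−1)/r. If r₂−(κ²−1)<r<r₂, then Γ(0)>0 and

$$\lim_{\omega\to0}\frac{\arg\Gamma(\omega)}\omega=\frac{\kappa^2-1}{r-\beta L\kappa}\in\Big(\frac12,1\Big).$$

So for large j, the unique j-th root of unity nearest to Γ(ω)x_t is x_{t+1}. We obtain an orbit of period j. ∎

## 6. Proof of Theorem 3

Take a=2ℓ in Section 3. Since r≥5ℓ/μ≥10, we have

$$\mu'\le\frac\mu2,\qquad b\le\frac{2\mu}5,\qquad b'\le\frac{5b}3\le\frac{2\mu}3.$$

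Fix z, and define z⁺, $\hat z$, d and S from the *exact* step, as in Section 3.4. Then

$$S\ge\ell|d_x|^2+\frac\mu4|d_y|^2,\qquad b|d_y^+|^2\le N(d^+)\le N(d)\le2S.\tag{21}$$

**Step 1: S controls stationarity.** Let x° be the minimizer defining M(x), and let y°=y\*(x°). Then

$$\nabla M(x)=a(x-x^\circ)\in\partial\Psi(x^\circ),\qquad(a(x-x^\circ),0)\in\mathcal G(x^\circ,y^\circ).$$

By (4), $(a(x-\hat x),-bd_y^+)\in\mathcal G(\hat z)$. Applying (3) to these two inclusions gives

$$\ell|\hat x-x^\circ|^2+\mu|\hat y-y^\circ|^2\le b|d_y^+|\,|\hat y-y^\circ|.$$

By (21), b²|d_y⁺|²/μ≤4S/5. Hence $\ell|\hat x-x^\circ|^2\le S/5$ and $\mu|\hat y-y^\circ|^2\le4S/5$. The triangle inequality and (21) now give

$$\ell|x-x^\circ|^2\le\tfrac94S,\qquad\mu|y-y^\circ|^2\le9S,\qquad|\nabla M(x)|^2\le9\ell S.\tag{22}$$

**Step 2: the noisy step.** Let $\tilde z$ be the step from z with noise ξ. By (9),

$$|\tilde x-\hat x|\le\frac{|p-\alpha\xi_x|}\tau,\qquad|\tilde y-\hat y|\le|s+b\beta d_y^++\beta\xi_y|,\qquad|\tilde y-y^+|\le\beta|\xi_y|.$$

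The vectors p, s and d⁺ depend only on z, so the cross terms with ξ have mean zero. Use (8), (10), (11) and the identity b+b²/(μ−b)=b′ to get

$$2\,\mathbb E\big[V(\tilde z)-V(z)\big]\le-a\alpha S+\frac{a\alpha^2}{\tau^2}\mathbb E|\xi_x|^2+b'\beta^2\,\mathbb E|\xi_y|^2.$$

Both noise coefficients are at most 2aαβ, because τ≥1/2, r≥10 and bβ≤aα. Thus

$$\mathbb E\,V(\tilde z)\le V(z)-\alpha\ell S+2\ell\alpha\beta\sigma^2.\tag{23}$$

By (5), V(z₀)−Ψ_*≤Δ and V≥Ψ_*. Apply (23) conditionally at each step, sum over t, and use (22). This proves (a).

**Step 3: the linear rate.** Apply (5) with x′=x°. The hypothesis of (b) and (22) give

$$V(z)-\Psi_*\le\frac{9\ell S}{2\nu}+\frac94S+3S\le\frac{10\ell S}\nu.$$

With σ=0, inequality (23) then yields V(z_t)−Ψ_*≤(1−αν/10)^tΔ. By (12), |z_{t+1}−z_t|²≤(1−αν/10)^tΔ/c. Summing the step lengths proves (b). ∎

## 7. Optimality of the complexity, and what remains open

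**Exact gradients.** Take g=h=0, y₀=0 and f=δx²/2−μy²/2, with δ=8ε²/Δ and ε small. Then x_t=(1−αδ)^t x₀ and δ|x₀|=4ε. Also |∇M(x)|≥2δ|x|/3. Reaching |∇M|≤ε therefore takes Ω(1/(αδ))=Ω(rLΔε⁻²) steps; compare [11].

By Theorem 2, constant steps with β≤1/L that converge on the whole class must have r≥κ−1. So the term κLΔε⁻² in (2) is optimal for such steps. The same example shows that, at the previous ratios r=Ω(κ²), no analysis can beat κ²ε⁻², even for the Moreau criterion.

**Stochastic gradients.** Zhou [15, Theorem 1] considers g=0, a box constraint y∈Y, the start z₀=0, and a bound G on Φ(0)−inf_x f(x,0). For κ≥370, σ≥ε and ε²≤LG/(440·370), every zero-respecting algorithm needs Ω(κLGσ²ε⁻⁴) oracle calls to reach 𝔼|∇M|≤ε.

In that setting both summands of Δ are at most G. So (2), with a uniformly chosen iterate as output, matches the lower bound up to an absolute constant.

In [15], f is C² and the bounds on it are assumed only on ℝ^m×Y. This does not affect Theorem 3. Its proof leaves that set only in Lemma 4, and there we may apply the lemma to the quadratic whose Hessian is the average of ∇²f over the segment $[\hat z,z]$.

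**The remaining gap.** The order of the critical ratio is now determined for every ρ. As κ→∞, its leading constant is determined for general lsc regularizers, and for convex regularizers when βL→0. For convex g and β=1/L, the results here place that constant in [1,3/2] but do not identify it.
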